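\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\geu}{g_{\mathrm{eu}}}
\newcommand{\bc}{\overline c}
\newcommand{\bg}{\overline g}
\newcommand{\tcon}{\widehat\nabla}
\newcommand{\tD}{\widehat D}

\begin{document}

\title{Sharp scalar curvature bounds for toric bands of higher codimension}
\author{Claude}
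\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gromov's $2\pi/n$-inequality, with its optimal constant and its rigidity statement, from intervals to domains $\Omega\subset\R^k$. Suppose that a spin $(k+m)$-manifold maps properly and with non-zero degree to $\Omega\times\T^m$, and that the first component of the map is $1$-Lipschitz. We characterize the domains for which this forces $\inf\Sc\leq\frac{4m}{m+1}\lambda_1(\Omega)$. The bound is attained by a degenerate warped product. It holds for balls and cubes exactly when $m\geq k-1$, and for every convex domain when $m$ is large. As a consequence, we solve Gromov's problem of evaluating the stabilized invariant $\Sc^{\rtimes\downarrow}$, in its spin version, for all bounded convex domains.
\end{abstract}
\maketitle

\section{Introduction}

A positive lower bound on scalar curvature limits how far a manifold can spread. The basic sharp result of this kind is Gromov's band inequality \cite{G18}: for a metric with $\Sc\geq n(n-1)$ on $[-1,1]\times\T^{n-1}$, the two boundary components are at distance at most $2\pi/n$. Proofs by Dirac operators were given by Cecchini \cite{Ce} and Zeidler \cite{Ze}; see also \cite{CZ}. The extremal metric is an incomplete warped product whose tori shrink to points at both ends. Wang and Xie \cite{WX} proved that this degenerate metric is rigid, with no condition at the ends. Related results were obtained by B\"ar, Brendle, Hanke and Wang \cite{BBHW}.

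We study manifolds that spread in several directions at once. By a \emph{domain} we mean a bounded connected open set $\Omega\subset\R^k$ whose first Dirichlet eigenfunction $u>0$ tends to zero at $\partial\Omega$. This holds for Lipschitz domains, and in particular for convex ones. We normalize $\max u=1$ and write $\lambda=\lambda_1(\Omega)$ for the eigenvalue, so that $\Delta u=-\lambda u$.

\begin{definition}\label{def:band}
Let $m\geq1$ and $n=k+m$. An \emph{$m$-toric band over $\Omega$} is a connected spin Riemannian $n$-manifold $(N,\bg)$ without boundary, together with a smooth proper map
\[F=(f,h)\colon N\to\Omega\times\T^m\]
of non-zero degree such that $f\colon N\to\R^k$ is distance non-increasing.
\end{definition}

The metric $\bg$ need not be complete, and no metric condition is imposed on $h$. The problem is to find the largest possible value of $\inf\Sc_{\bg}$. For $k=1$ the answer is the band inequality.

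For $k\geq2$, the main known estimate is Gromov's cube inequality \cite[Section 3.8]{G4}. If $\Omega$ is a box with sides $d_1,\dots,d_k$, it gives
\begin{equation}\label{eq:cube}
\inf\Sc_{\bg}\leq\frac{4(n-1)}{n}\sum_{j=1}^k\frac{\pi^2}{d_j^2}=\frac{4(n-1)}{n}\lambda_1(\Omega).
\end{equation}
For spin manifolds of all dimensions this is due to Wang, Xie and Yu \cite{WXY}, after work of Xie \cite{Xie}. For spectral, weighted and non-spin versions, see \cite{HKKZ,BZ,Bi}.

Gromov \cite{G24} also introduced a stable form of the problem, which corresponds to letting $m\to\infty$. The \emph{stabilized scalar curvature} $\Sc^\rtimes(N)$ is the bottom of the Dirichlet spectrum of $-4\Delta+\Sc$. The invariant $\Sc^{\rtimes\downarrow}_{sp}(\Omega)$ is the supremum of $\Sc^\rtimes(N)$ over all spin $k$-manifolds $N$ with a smooth proper distance non-increasing map of degree one to $\Omega$. Gromov computed it for boxes and posed the problem of evaluating it for other simple spaces, such as products of balls \cite[Section 2]{G24}. Bounds in terms of Bessel zeros appear in special cases in \cite{G22,G24}. To our knowledge, the stable problem was open for general convex domains, and the optimal constant for finite $m$ was not known for any domain with $k\geq2$.

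There is a natural candidate for the extremal band. The degenerate warped product
\begin{equation}\label{eq:model}
g=\geu+u^{\frac4{m+1}}g_{\T^m}\qquad\text{on }\Omega\times\T^m,
\end{equation}
where $g_{\T^m}$ is flat, has constant scalar curvature $\frac{4m}{m+1}\lambda$. For $k\geq2$ this is strictly smaller than the bound in \eqref{eq:cube}. In this paper we determine exactly when \eqref{eq:model} is extremal. The answer is a pointwise condition on $u$.

\begin{definition}\label{def:admissible}
Set $v=-\log u$. The domain $\Omega$ is \emph{$m$-admissible} if the symmetric matrix
\[\mathcal L_m=(m+1)\nabla^2v-2\,dv\otimes dv+\big(|\nabla v|^2-\lambda\big)I\]
is nonnegative at every point of $\Omega$. It is \emph{strictly $m$-admissible} if, in addition, $\mathcal L_m$ is positive definite at some point.
\end{definition}

Our main theorem is the following.

\begin{theorem}\label{thm:main}
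Let $\Omega\subset\R^k$ be a domain, let $m\geq1$, and set $\kappa=\frac{4m}{m+1}\lambda_1(\Omega)$.
\begin{enumerate}[label=$(\mathrm{\Roman*})$]
\item If $\Omega$ is $m$-admissible, then every $m$-toric band $(N,\bg)$ over $\Omega$ with $\Sc_{\bg}\geq\kappa$ has $\Sc_{\bg}\equiv\kappa$. In particular, every $m$-toric band over $\Omega$ satisfies $\inf\Sc_{\bg}\leq\kappa$.
\item If $\Omega$ is strictly $m$-admissible, then every $m$-toric band over $\Omega$ with $\Sc_{\bg}\geq\kappa$ is isometric to \eqref{eq:model} for some flat metric $g_{\T^m}$, and $f$ corresponds to the projection to $\Omega$.
\item If $\Omega$ is not $m$-admissible, then some $m$-toric band over $\Omega$ has constant scalar curvature greater than $\kappa$.
\end{enumerate}
\end{theorem}

The proof rests on the idea of Wang and Xie \cite{WX}. They stretch the warping function slightly, so that the potential of a Dirac operator becomes very large before the uncontrolled ends of $N$ are reached. This costs a small error on a fixed compact set, and a Poincar\'e inequality absorbs the error. Their use of a modified connection together with the Penrose operator is also essential here.

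Two new points arise when the base is not an interval. First, the appropriate connection is that of the conformal metric $u^{-4/(m+1)}\geu$ on $\Omega$, which is \emph{negatively} curved. Its curvature therefore cannot be estimated separately, as is done in \cite{WX}. We diagonalize it together with the derivative of the potential. The linear part of the resulting expression is $\mathcal L_m$, and the quadratic part has the right sign whenever the linear part does. Second, there is no radial coordinate to stretch. We replace $u$ by a truncation of $(\sqrt u-\varepsilon)^2$ and check that this preserves the matrix inequalities we need.

For balls we obtain the following band inequality in codimension $k$. Let $j_\nu$ denote the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{thm:ball}
Let $n>k$ and $n\geq2k-1$. If an $n$-dimensional toric band over the ball $B^k(r)$ has $\Sc\geq n(n-1)$, then
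\[r\leq 2j_{k/2-1}\sqrt{\frac{n-k}{(n-k+1)\,n(n-1)}}.\]
Equality holds only for the warped products \eqref{eq:model}. If $k<n<2k-1$, the inequality is false.
\end{theorem}

For $k=1$ this reads $2r\leq2\pi/n$. For three-dimensional solid tori with $\Sc\geq6$ it gives the sharp bound $r\leq j_0/\sqrt3$.

Proposition \ref{prop:balls} gives the exact range of $m$ for every product of balls. For a cube the range is again $n\geq2k-1$. There the factor $\frac{n-1}{n}$ in \eqref{eq:cube} improves to the optimal factor $\frac{n-k}{n-k+1}$. Note, however, that \eqref{eq:cube} only needs each coordinate of $f$ to be $1$-Lipschitz, whereas we use that $f$ itself is.

For general convex domains we have the following.

\begin{theorem}\label{thm:convex}
Every convex domain $\Omega\subset\R^k$ is strictly $m$-admissible for all sufficiently large $m$. For such $m$, the largest possible value of $\inf\Sc$ among $m$-toric bands over $\Omega$ is $\frac{4m}{m+1}\lambda_1(\Omega)$, and only the metrics \eqref{eq:model} attain it.
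\end{theorem}

Letting $m\to\infty$ solves the stable problem for convex domains. The resulting formula characterizes convexity.

\begin{theorem}\label{thm:stable}
A domain $\Omega\subset\R^k$ satisfies $\Sc^{\rtimes\downarrow}_{sp}(\Omega)=4\lambda_1(\Omega)$ if and only if it is convex. In particular, $\Sc^{\rtimes\downarrow}_{sp}$ is additive under products of convex domains.
\end{theorem}

In Section \ref{sec:estimates} we prove the basic estimate for the Dirac operator and construct the stretched warping functions. Section \ref{sec:rigidity} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:examples} we treat balls and convex domains, and in Section \ref{sec:stable} we prove Theorem \ref{thm:stable}.

\section{Some estimates}\label{sec:estimates}

For a smooth function $w$ on $\Omega$, put $V=\nabla w$ and
\begin{equation}\label{eq:ASL}
\begin{split}
S_w&=2m\Delta w-m(m+1)|V|^2,\\
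A_w&=\nabla^2w-dw\otimes dw+\tfrac12|V|^2I,\\
L_w&=(m+1)A_w-\tfrac1{2m}S_wI.
\end{split}
\end{equation}
The function $S_w$ is the scalar curvature of $\geu+e^{-2w}g_{\T^m}$. The metric \eqref{eq:model} corresponds to
\[w_0=\beta v,\qquad\beta=\frac2{m+1}.\]
The eigenvalue equation reads
\begin{equation}\label{eq:v}
\Delta v=\lambda+|\nabla v|^2,
\end{equation}
and it gives
\begin{equation}\label{eq:w0}
S_{w_0}=2m\beta\lambda=\kappa,\qquad L_{w_0}=\beta\mathcal L_m.
\end{equation}

\subsection{A twisted Dirac operator with potential}\label{sec:dirac}
Let $(N,\bg)$ be a spin manifold of dimension $n=k+m$, and let $f\colon N\to\Omega$ be smooth and distance non-increasing. We regard functions on $\Omega$ as functions on $N$ by composing with $f$. For $a\in\R^k$ we write $f_a=\langle f,a\rangle$.

Let $E$ be the complex spinor bundle of $TN\oplus\R^k\oplus\R^m$, tensored with a flat Hermitian line bundle, and let $\nabla$ be its connection. Since $n+k+m=2n$ is even, $E$ is $\mathbb Z_2$-graded. We use the following notation:
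\begin{itemize}
\item $\bc(\xi)$ is Clifford multiplication by $\xi\in TN\cong T^*N$;
\item $c(a)$ is $\sqrt{-1}$ times Clifford multiplication by $a\in\R^k$;
\item $\gamma_1,\dots,\gamma_m$ are the Clifford multiplications by the standard basis of $\R^m$.
\end{itemize}
Thus $\bc(\xi)$ is skew-adjoint with square $-|\xi|^2$, and $c(a)$ is self-adjoint with square $|a|^2$. Operators from different families anticommute. The $\gamma_j$ will only be used in the index computation.

For $a,b\in\R^k$, let $a\wedge b\in\mathfrak{so}(k)$ be the map $z\mapsto\langle b,z\rangle a-\langle a,z\rangle b$. It acts on $E$ as $\frac14[c(a),c(b)]$, and
\begin{equation}\label{eq:lift}
\big[\tfrac14[c(a),c(b)],c(z)\big]=c\big((a\wedge b)z\big).
\end{equation}
Given $w$, we define
\[\tcon_\xi=\nabla_\xi+\tfrac14[c(f_*\xi),c(V)],\qquad\Psi=\frac n2c(V),\qquad\tD_\Psi=\tD+\Psi,\]
where $\tD=\sum_\alpha\bc(\overline e_\alpha)\tcon_{\overline e_\alpha}$ for a local orthonormal frame $\{\overline e_\alpha\}$ of $TN$. The added connection term is skew-adjoint and commutes with $\bc$, so $\tcon$ is a metric Clifford connection. We also set
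\begin{equation}\label{eq:PQ}
\mathcal P_\xi=\tcon_\xi+\frac1n\bc(\xi)\tD,\qquad\mathcal Q_\xi=\tcon_\xi-\frac12\bc(\xi)c(V).
\end{equation}
Here $\mathcal P$ is the Penrose operator and $\mathcal Q$ is a connection. If $\tD_\Psi\sigma=0$, then $\mathcal P\sigma=\mathcal Q\sigma$. Finally, let
\[\mathcal T=\sum_{i=1}^k\big(1+\bc(df_{e_i})c(e_i)\big),\]
where $\{e_i\}$ is any orthonormal basis of $\R^k$. The sum does not depend on the basis. Each summand is self-adjoint, and it is nonnegative because $|df_{e_i}|\leq1$.

We call a symmetric matrix \emph{$2$-nonnegative} if the sum of its two smallest eigenvalues is nonnegative. Such matrices form a convex cone. For $k=1$ the condition is empty.

\begin{proposition}\label{prop:estimate}
Suppose that $A_w$ is $2$-nonnegative and that $L_w\geq\ell I$ for a continuous function $\ell\geq0$ on $\Omega$. Then every compactly supported smooth section $\sigma$ of $E$ satisfies
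\begin{equation}\label{eq:estimate}
\frac{n-1}{n}\|\tD_\Psi\sigma\|^2\geq\int_N\Big(|\mathcal P\sigma|^2+\frac14(\Sc_{\bg}-S_w)|\sigma|^2+\frac\ell2\langle\mathcal T\sigma,\sigma\rangle\Big).
\end{equation}
\end{proposition}

\begin{proof}
Write $A=A_w$, $H=\nabla^2w$ and $q=|V|^2$. The twisting in $\tcon$ is pulled back from the connection $\partial_a+a\wedge V$ on $\Omega\times\R^k$. Its curvature is
\begin{align*}
R(a,b)&=b\wedge Ha-a\wedge Hb+[a\wedge V,b\wedge V]\\
&=b\wedge Ha-a\wedge Hb+\langle V,b\rangle a\wedge V-\langle V,a\rangle b\wedge V-q\,a\wedge b\\
&=-(Aa\wedge b+a\wedge Ab).
\end{align*}
The covariant derivative of $V$ is $Ha+(a\wedge V)V=(A+\frac q2)a$.

At a given point, choose an orthonormal basis with $Ae_i=A_ie_i$. The Lichnerowicz formula and \eqref{eq:lift} give
\begin{align*}
\tD^2&=\tcon^*\tcon+\frac{\Sc_{\bg}}4-\frac12\sum_{i<j}(A_i+A_j)\,\bc(df_{e_i}\wedge df_{e_j})c(e_i)c(e_j),\\
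\tD\Psi+\Psi\tD&=\frac n2\sum_i\Big(A_i+\frac q2\Big)\bc(df_{e_i})c(e_i),
\end{align*}
where $\bc(\xi\wedge\eta)=\frac12[\bc(\xi),\bc(\eta)]$. We also have $\Psi^2=n^2q/4$ and $|\tcon\sigma|^2=|\mathcal P\sigma|^2+\frac1n|\tD\sigma|^2$. Integration by parts yields
\begin{equation}\label{eq:identity}
\frac{n-1}{n}\|\tD_\Psi\sigma\|^2=\int_N\Big(|\mathcal P\sigma|^2+\frac14\big\langle(\Sc_{\bg}+G(f_*))\sigma,\sigma\big\rangle\Big),
\end{equation}
where, for a linear map $J\colon T_xN\to\R^k$,
\begin{align*}
G(J)={}&n(n-1)q+2(n-1)\sum_i\Big(A_i+\frac q2\Big)\bc(J^*e_i)c(e_i)\\
&-2\sum_{i<j}(A_i+A_j)\,\bc(J^*e_i\wedge J^*e_j)c(e_i)c(e_j).
\end{align*}
It remains to prove that
\begin{equation}\label{eq:G}
G(J)\geq-S_w+2\ell\sum_i\big(1+\bc(J^*e_i)c(e_i)\big)\qquad\text{whenever }\|J\|\leq1.
\end{equation}

Assume first that $J^*$ is an isometric embedding. Then the operators $p_i=\frac12\big(1+\bc(J^*e_i)c(e_i)\big)$ are commuting orthogonal projections, and
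\begin{align*}
G(J)={}&n(n-1)q+2(n-1)\sum_i\Big(A_i+\frac q2\Big)(2p_i-1)\\
&+2\sum_{i<j}(A_i+A_j)(2p_i-1)(2p_j-1).
\end{align*}
We expand this as a polynomial in the $p_i$, using $\tr A=\Delta w+(\frac k2-1)q$. The constant term is
\[-2m\tr A+m(n-1)q=-S_w.\]
The coefficient of $p_i$ is $4$ times
\[(n-1)\Big(A_i+\frac q2\Big)-(k-2)A_i-\tr A=(m+1)A_i+\frac{m+1}2q-\Delta w,\]
which equals $\langle L_we_i,e_i\rangle$. Therefore
\[G(J)=-S_w+4\sum_i\langle L_we_i,e_i\rangle p_i+8\sum_{i<j}(A_i+A_j)p_ip_j.\]
The last sum is nonnegative, so \eqref{eq:G} holds in this case.

For general $J$, take a singular value decomposition $J^*e_i'=\mu_i\overline e_i$, $1\leq i\leq k$, with $0\leq\mu_i\leq1$. Let $s_1,\dots,s_k\in\{\pm1\}$ be independent random signs with means $\mu_1,\dots,\mu_k$. Define $J_s$ by $J_s^*e_i'=s_i\overline e_i$. Each $J_s^*$ is an isometric embedding, and the mean of $J_s^*$ is $J^*$. By independence, the mean of $\Lambda^2J_s^*$ is $\Lambda^2J^*$. Both sides of \eqref{eq:G} are affine functions of the pair $(J^*,\Lambda^2J^*)$. Hence \eqref{eq:G} for $J$ is the mean of \eqref{eq:G} for the $J_s$.
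\end{proof}

\subsection{Stretching the warping function}
In this subsection $\Omega$ is $m$-admissible. Note that $v\colon\Omega\to[0,\infty)$ is proper.

\begin{lemma}\label{lemma:critical}
The function $v$ has exactly one critical point $x_0$, which is a nondegenerate minimum. The domain $\Omega$ is simply connected, and
\[\lambda+|\nabla v|^2\geq\lambda e^{\beta v}.\]
In particular, $K_0=\{|\nabla v|^2\leq2\lambda\}$ is a compact neighborhood of $x_0$.
\end{lemma}

\begin{proof}
At a critical point, admissibility gives $(m+1)\nabla^2v\geq\lambda I$. So all critical points are nondegenerate local minima. Since $v$ is proper, every trajectory of $-\nabla v$ converges to one of them. Their basins are open and disjoint, and $\Omega$ is connected. Hence there is only one critical point $x_0$, and $v(x_0)=0$. The flow carries every loop into a small ball about $x_0$, so $\Omega$ is simply connected.

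Evaluating $\mathcal L_m$ on $\nabla v$ gives
\[(m+1)\nabla^2v(\nabla v,\nabla v)\geq(\lambda+|\nabla v|^2)|\nabla v|^2.\]
Thus $(\lambda+|\nabla v|^2)e^{-\beta v}$ is non-increasing along the trajectories of $-\nabla v$. Its value at $x_0$ is $\lambda$.
\end{proof}

For $\varepsilon>0$, set $\Omega_\varepsilon=\{u>\varepsilon^2\}=\{\varepsilon e^{v/2}<1\}$. We always take $\varepsilon$ so small that $\varepsilon e^{v/2}\leq\frac12$ on $K_0$. Let $\ell\geq0$ be the smallest eigenvalue of $L_{w_0}=\beta\mathcal L_m$.

\begin{lemma}\label{lemma:stretch}
There is a constant $C_0$, depending only on $\Omega$ and $m$, with the following property. For every such $\varepsilon$ and every $t\geq2$, there are smooth functions $w$ and $\tau\geq1$ on $\Omega$ with $\nabla w=\tau\nabla w_0$ such that
\begin{enumerate}[label=$(\arabic*)$]
\item $\tau\leq(1-\varepsilon e^{v/2})^{-1}$ on $\Omega_\varepsilon$, and $\tau=t$ on $\Omega\setminus\Omega_\varepsilon$;
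\item $A_w$ is $2$-nonnegative and $L_w\geq\ell I$;
\item $S_w\leq\kappa+C_0\varepsilon\mathbf 1_{K_0}$ on $\Omega$, and $S_w\leq\kappa-\kappa(t-1)^2$ on $\Omega\setminus\Omega_\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=-2\log\varepsilon$ and $\delta=-2\log(1-1/t)$. Mollifying the concave function $\min(s,a-\delta)$, we obtain a smooth function $\chi$ with $0\leq\chi'\leq1$, $\chi(s)\leq s$, and $\chi(s)=a-\delta$ for $s\geq a$. Define
\[\tau(s)=\frac1{1-\varepsilon e^{\chi(s)/2}},\qquad w=\beta\int_0^v\tau(s)\,ds.\]
We write $\tau$ and $\tau'$ for $\tau(v)$ and $\tau'(v)$. Then (1) holds, and
\begin{equation}\label{eq:tau}
0\leq\tau'=\tfrac12\chi'\tau(\tau-1)\leq\tfrac12\tau(\tau-1).
\end{equation}
Let $P=dv\otimes dv$ and $p=|\nabla v|^2$. Substituting into \eqref{eq:ASL} and using \eqref{eq:v}, we find
\begin{align*}
A_w&=\tau A_{w_0}+\beta\tau'P+\beta^2\tau(\tau-1)\big(\tfrac p2I-P\big),\\
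S_w&=2m\beta\big(\tau\lambda+(\tau'-\tau(\tau-1))p\big),\\
L_w&=\tau L_{w_0}+m\beta\tau'P+\beta\big(2\tau(\tau-1)-\tau'\big)(pI-P).
\end{align*}
We have $(m+1)A_{w_0}=L_{w_0}+\frac\kappa{2m}I>0$. The eigenvalues of $\frac p2I-P$ are $-\frac p2,\frac p2,\dots,\frac p2$. Hence $A_w$ is $2$-nonnegative. Since $0\leq P\leq pI$, line \eqref{eq:tau} gives $L_w\geq\tau L_{w_0}\geq\ell I$. This proves (2).

Line \eqref{eq:tau} also gives
\[S_w\leq\kappa+\kappa(\tau-1)\Big(1-\frac{\tau p}{2\lambda}\Big).\]
Outside $K_0$ we have $p>2\lambda$, so $S_w\leq\kappa-\kappa(\tau-1)^2$. On $K_0$ we have $S_w\leq\kappa\tau\leq\kappa(1+2\varepsilon e^{v/2})$. This proves (3).
\end{proof}

\section{Scalar curvature rigidity of toric bands}\label{sec:rigidity}

In this section we prove Theorem \ref{thm:main}. In the first two subsections, $\Omega$ is $m$-admissible and $(N,\bg)$ is an $m$-toric band over $\Omega$ with $\Sc_{\bg}\geq\kappa$. The map $f$ is proper and surjective. So $K=f^{-1}(K_0)$ is compact with non-empty interior, and the relatively compact open sets $N_\varepsilon=f^{-1}(\Omega_\varepsilon)$ exhaust $N$ as $\varepsilon\to0$.

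\subsection{Existence of almost parallel spinors}
We use two standard facts about Dirac type operators on complete manifolds. First, a self-adjoint operator of this type is Fredholm if it is bounded below on the sections supported outside some compact set \cite{An1}. The second fact is the Callias type index theorem in the following form.

\begin{theorem}[\cite{GL83,An1,An2,Bu}]\label{thm:callias}
Let $Z$ be a complete spin manifold of bounded geometry with $\dim Z+k$ even, and let $W$ be a Hermitian bundle with connection on $Z$. Let $D_Z$ be the Dirac operator on the spinor bundle of $TZ\oplus\R^k$, twisted by $W$. Let $\Phi\colon Z\to\R^k$ be a bounded smooth map such that $0$ is a regular value and $|\Phi|^2-k\|d\Phi\|$ has a positive lower bound outside a compact set. Then the graded operator $D_Z+c(\Phi)$ is Fredholm, with index
\[\pm\int_{\Phi^{-1}(0)}\widehat A\big(\Phi^{-1}(0)\big)\operatorname{ch}(W).\]
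\end{theorem}

For even $k$ this is a relative index theorem, and for odd $k$ it is the Callias--Anghel theorem. In both cases the index is the integral of $\widehat A(Z)\operatorname{ch}(W)$ against the Chern character of the pulled-back Bott class, which is Poincar\'e dual to $\Phi^{-1}(0)$. Potentials of this form also underlie the proof of \eqref{eq:cube} in \cite{WXY}.

We detect the torus by Lusztig's family of flat line bundles \cite{Lu}. Let $y_1,\dots,y_m$ be the coordinates on $\T^m=\R^m/\mathbb Z^m$. For $\theta\in[0,1]^m$, we take the flat line bundle in the definition of $E$ to be the trivial bundle with connection $d+2\pi\sqrt{-1}\sum_j\theta_j\,h^*dy_j$.

\begin{proposition}\label{prop:spinor}
For every small $\varepsilon>0$ there exist a function $w$ as in Lemma \ref{lemma:stretch}, a parameter $\theta\in[0,1]^m$, and a smooth section $\sigma$ of $E$ over $N_\varepsilon$ such that $\int_K|\sigma|^2=1$ and
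\begin{equation}\label{eq:small}
\int_{N_\varepsilon}\Big(|\mathcal Q\sigma|^2+\frac14(\Sc_{\bg}-\kappa)|\sigma|^2+\frac\ell2\langle\mathcal T\sigma,\sigma\rangle\Big)\leq C_0\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
We first pass to a complete manifold. Choose a compact connected smooth region of $N$ whose interior $\widetilde N$ contains the closure of $N_\varepsilon$. Let $s$ be the distance to its boundary. Choose a smooth function $\zeta$ on $\widetilde N$ that vanishes on $N_\varepsilon$ and equals $-\log s$ near the boundary. Put $\widetilde g=\bg+d\zeta^2$. If $\bg=ds^2+g_s$ in a collar, then
\[\widetilde g=(1+e^{-2\zeta})d\zeta^2+g_{e^{-\zeta}}\]
there. So $\widetilde g$ is complete and has bounded geometry. Since $\widetilde g\geq\bg$, the map $f$ is still distance non-increasing and $dh$ is bounded. From now on we use $\widetilde g$ on $\widetilde N$.

Next we choose $t$ in Lemma \ref{lemma:stretch}. On $\widetilde N\setminus N_\varepsilon$ we have $V=t\nabla w_0$ and $|V|\geq t\beta\sqrt{2\lambda}$. Since $f(\widetilde N)$ is relatively compact in $\Omega$, we also have $\|dV\|\leq Ct$ there, with $C$ independent of $t$. We fix $t$ so large that, on $\widetilde N\setminus N_\varepsilon$,
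\begin{equation}\label{eq:end}
\Sc_{\widetilde g}\geq S_w,\qquad|V|\geq2,\qquad\frac{n^2}4|V|^2-\frac{nk}2\|dV\|\geq\frac{(n-1)^2}4|V|^2.
\end{equation}

We claim that $\tD_\Psi$ has a non-zero $L^2$-kernel on $\widetilde N$ for some $\theta$. Let $\widehat\T^m$ be a second copy of the torus, with coordinates $\theta_j$ and metric $R^2\sum d\theta_j^2$. Set $Z=\widetilde N\times\widehat\T^m$. Let $W$ be the pull-back to $Z$ of the Poincar\'e line bundle on $\T^m\times\widehat\T^m$. Its curvature is $2\pi\sqrt{-1}\sum_jd\theta_j\wedge h^*dy_j$, and its restriction to $\widetilde N\times\{\theta\}$ is the flat bundle described above. We identify $T\widehat\T^m$ with the summand $\R^m$ in the definition of $E$, and consider on $Z$ the operator
\[\mathbf D=\tD_\Psi+D',\qquad D'=\frac1R\sum_j\gamma_j\nabla_{\partial/\partial\theta_j}.\]
Then
\[\mathbf D=D_Z+\Psi+\Theta,\qquad\Theta=\frac14\sum_i\bc(df_{e_i})[c(e_i),c(V)].\]
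The endomorphism $\Theta$ is odd, self-adjoint and bounded. Choosing $e_1$ parallel to $V$ shows that $|\Theta|\leq\frac{k-1}2|V|$.

Let $\sigma$ be compactly supported over $\widetilde N\setminus N_\varepsilon$. By \eqref{eq:end},
\[\|(D_Z+\Psi)\sigma\|^2\geq\int\Big(\frac{n^2}4|V|^2-\frac{nk}2\|dV\|\Big)|\sigma|^2\geq\frac{(n-1)^2}4\big\||V|\sigma\big\|^2.\]
Hence, for $0\leq b\leq1$,
\[\|(D_Z+\Psi+b\Theta)\sigma\|\geq\frac m2\big\||V|\sigma\big\|\geq\|\sigma\|.\]
So these operators are Fredholm and have the same index. The same estimate on $\widetilde N$ shows that $\tD_\Psi$ is Fredholm for each $\theta$.

By Lemma \ref{lemma:critical}, the map $V\colon\Omega\to\R^k$ is a local diffeomorphism at $x_0$, and it is bounded away from zero outside any neighborhood of $x_0$. Let $x_1$ be a regular value of $f$ close to $x_0$. Then $V-V(x_1)$ vanishes only at $x_1$, and replacing $V$ by $V-V(x_1)$ in $\Psi$ does not change the index of $D_Z+\Psi$. With $Y=f^{-1}(x_1)$, Theorem \ref{thm:callias} gives
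\[\operatorname{Ind}\mathbf D=\pm\int_{Y\times\widehat\T^m}\widehat A(Y)\operatorname{ch}(W)=\pm\int_Yh^*(dy_1\wedge\dots\wedge dy_m)=\pm\deg F\neq0.\]

Let $\boldsymbol\sigma\neq0$ lie in the $L^2$-kernel of $\mathbf D$. By bounded geometry it lies in $H^1$. The anticommutator of $\tD_\Psi$ and $D'$ is an endomorphism given by the curvature of $W$. Its norm is at most $C/R$, with $C$ independent of $R$. Expanding $\|\mathbf D\boldsymbol\sigma\|^2=0$, we get
\[\|\tD_\Psi\boldsymbol\sigma\|^2\leq\frac CR\|\boldsymbol\sigma\|^2.\]
By Fubini's theorem, the same inequality holds for a non-zero $H^1$-section on some slice $\widetilde N\times\{\theta_R\}$. Let $R\to\infty$ along a sequence for which $\theta_R\to\theta$. The operators with parameters $\theta_R$ and $\theta$ differ by an endomorphism whose norm tends to zero. So $0$ lies in the spectrum of $\tD_\Psi$ with parameter $\theta$. This operator is self-adjoint and Fredholm, and the claim follows.

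Let $\sigma\neq0$ be an $L^2$-solution of $\tD_\Psi\sigma=0$. It is smooth and lies in $H^1$, so \eqref{eq:estimate} applies to it by density. The integrand in \eqref{eq:estimate} is nonnegative outside $N_\varepsilon$, by \eqref{eq:end}. Lemma \ref{lemma:stretch}(3) therefore gives
\[\int_{\widetilde N}|\mathcal Q\sigma|^2+\int_{N_\varepsilon}\Big(\frac14(\Sc_{\bg}-\kappa)|\sigma|^2+\frac\ell2\langle\mathcal T\sigma,\sigma\rangle\Big)\leq C_0\varepsilon\int_K|\sigma|^2.\]
If $\sigma$ vanished on $K$, it would be $\mathcal Q$-parallel on the connected manifold $\widetilde N$, and hence zero. So we may normalize $\int_K|\sigma|^2=1$, and \eqref{eq:small} follows.
\end{proof}

\subsection{Proof of parts (I) and (II) of Theorem \ref{thm:main}}
We need the following form of the Poincar\'e inequality of Wang and Xie \cite[Lemma 2.7]{WX}.

\begin{lemma}\label{lemma:poincare}
Let $K'\subset N$ be a compact connected smooth region containing $K$. Let $\mathcal Q^j$ be connections on $E$ that converge uniformly on $K'$ to a smooth connection $\mathcal Q^\infty$. Then there is $C>0$ such that, for all large $j$ and all smooth sections $\sigma$,
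\[\int_{K'}|\sigma|^2\leq C\int_K|\sigma|^2+C\int_{K'}|\mathcal Q^j\sigma|^2.\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are sections of unit $L^2$-norm on $K'$ for which both integrals on the right tend to zero. They are bounded in $H^1(K')$. By Rellich's theorem they subconverge to a non-zero $\mathcal Q^\infty$-parallel section that vanishes on $K$. This is impossible, since $K'$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(I)} and \textup{(II)}]\

\textbf{Scalar extremality.} Apply Proposition \ref{prop:spinor} with $\varepsilon_j\to0$. This gives sections $\sigma_j$, parameters $\theta^j$ and connections $\mathcal Q^j$. We may assume that $\theta^j\to\theta$. By Lemma \ref{lemma:stretch}(1), the $\mathcal Q^j$ converge locally uniformly to the connection $\mathcal Q^\infty$ defined by $w_0$ and $\theta$.

All three terms on the left of \eqref{eq:small} are nonnegative. By Lemma \ref{lemma:poincare}, the sequence $\sigma_j$ is bounded in $H^1$ on every compact set. A subsequence converges weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$ to a section $\sigma$ over $N$ with $\int_K|\sigma|^2=1$ and
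\begin{equation}\label{eq:limit}
\mathcal Q^\infty\sigma=0,\qquad(\Sc_{\bg}-\kappa)|\sigma|^2=0,\qquad\ell\,\langle\mathcal T\sigma,\sigma\rangle=0.
\end{equation}
The first equation shows that $\sigma$ is smooth and nowhere zero. The second then gives $\Sc_{\bg}\equiv\kappa$. This proves (I).

\textbf{Scalar rigidity.} Assume that $\Omega$ is strictly $m$-admissible. Since $\det\mathcal L_m$ is real analytic, the open set $\{\ell>0\}$ is dense in $\Omega$. Let $U\subset N$ be its preimage, which is non-empty.

By \eqref{eq:limit}, we have $\langle\mathcal T\sigma,\sigma\rangle=0$ on $\overline U$. The summands of $\mathcal T$ are nonnegative in every orthonormal basis. Hence $\bc(df_a)c(a)\sigma=-\sigma$ on $\overline U$ for every unit vector $a$. It follows that, on $\overline U$,
\begin{equation}\label{eq:kill}
|df_a|=|a|\quad\text{and}\quad\big(c(a)-\bc(df_a)\big)\sigma=0\qquad\text{for all }a\in\R^k.
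\end{equation}
In particular, $f$ is a submersion, and so an open map, on a neighborhood of $\overline U$. The set $U$ is dense in that neighborhood, so $\overline U$ is open. Therefore $\overline U=N$, and $f$ is a Riemannian submersion.

We now differentiate \eqref{eq:kill}. Let $V=\nabla w_0$, $\xi\in TN$ and $b=f_*\xi$. The equation $\mathcal Q^\infty\sigma=0$ says that $\nabla_\xi\sigma=\Xi\sigma$, where
\[\Xi=\tfrac12\bc(\xi)c(V)-\tfrac14[c(b),c(V)].\]
The Clifford relations and \eqref{eq:lift} give
\begin{align*}
[c(a),\Xi]&=-\langle a,V\rangle\bc(\xi)+\langle a,V\rangle c(b)-\langle a,b\rangle c(V),\\
[\bc(df_a),\Xi]&=-\langle a,b\rangle c(V).
\end{align*}
Consequently, for constant $a$,
\[0=\nabla_\xi\big((c(a)-\bc(df_a))\sigma\big)=-\bc(\nabla_\xi df_a)\sigma-\langle a,V\rangle\big(\bc(\xi)-c(b)\big)\sigma.\]
By \eqref{eq:kill}, we have $(\bc(\xi)-c(b))\sigma=\bc(\xi^{\mathrm v})\sigma$, where $\xi^{\mathrm v}$ is the component of $\xi$ in $\ker f_*$. Since $\sigma$ has no zeros,
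\begin{equation}\label{eq:hessian}
\nabla_\xi\nabla f_a=-(\partial_aw_0)\,\xi^{\mathrm v}.
\end{equation}

By \eqref{eq:hessian}, the horizontal vector fields $\nabla f_a$ commute. So the horizontal distribution is a flat connection on the proper submersion $f$. Write $\bg=f^*\geu+g^{\mathrm v}$. Line \eqref{eq:hessian} also shows that the Lie derivative of $e^{2w_0}g^{\mathrm v}$ along each $\nabla f_a$ vanishes. Since $\Omega$ is simply connected, we conclude that
\[N=\Omega\times Y,\qquad\bg=\geu+e^{-2w_0}g_Y=\geu+u^{\frac4{m+1}}g_Y\]
for a closed connected spin manifold $(Y,g_Y)$.

Finally, $\Sc_{\bg}=\kappa+e^{2w_0}\Sc_{g_Y}$, so $g_Y$ is scalar flat. The map $h$ restricts to a map $Y\to\T^m$ of non-zero degree. By the theorem of Gromov and Lawson \cite{GL80}, every metric of nonnegative scalar curvature on such a spin manifold is flat. Since $b_1(Y)\geq m$, the manifold $Y$ is a flat torus. This proves (II).
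\end{proof}

\subsection{Necessity of admissibility}
Let $g'$ be a metric on any manifold, and let $\phi$ be a positive function on it. The warped product $g'+\phi^{4/(m+1)}g_{\T^m}$ has scalar curvature
\begin{equation}\label{eq:warp}
\Sc_{g'}-\frac{4m}{m+1}\cdot\frac{\Delta_{g'}\phi}{\phi}.
\end{equation}

\begin{lemma}\label{lemma:variation}
Let $\gamma>0$, and suppose that the matrix
\[M_\gamma=2\nabla^2v-(4-\gamma)\,dv\otimes dv+\frac{4-\gamma}2\big(|\nabla v|^2-\lambda\big)I\]
has a negative eigenvalue at some point of $\Omega$. Then there is a metric $g'\geq\geu$ on $\Omega$, equal to $\geu$ outside a compact set, such that the first Dirichlet eigenvalue of $-\gamma\Delta_{g'}+\Sc_{g'}$ is greater than $\gamma\lambda$.
\end{lemma}

\begin{proof}
Choose a compactly supported symmetric tensor $\dot g\geq0$ with $\int u^2\langle M_\gamma,\dot g\rangle<0$. Let $\Lambda(s)$ be the first eigenvalue for the metric $\geu+s\dot g$. It is simple, hence differentiable in $s$, and $\Lambda(0)=\gamma\lambda$. The first variation of the scalar curvature is $\operatorname{div}\operatorname{div}\dot g-\Delta\tr\dot g$. Differentiating the Rayleigh quotient at $u$ gives
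\[\Lambda'(0)\int u^2=\int\Big\langle\nabla^2(u^2)-\Delta(u^2)I-\gamma\,du\otimes du+\frac\gamma2\big(|\nabla u|^2-\lambda u^2\big)I,\ \dot g\Big\rangle.\]
We have $\nabla^2(u^2)=u^2(4\,dv\otimes dv-2\nabla^2v)$ and $\Delta(u^2)=2u^2(|\nabla v|^2-\lambda)$. So the right-hand side equals $-\int u^2\langle M_\gamma,\dot g\rangle>0$. Take $g'=\geu+s\dot g$ with $s>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \textup{(III)}]
For $\gamma=\frac{4m}{m+1}$ we have $M_\gamma=\beta\mathcal L_m$. If $\Omega$ is not $m$-admissible, let $g'$ be given by Lemma \ref{lemma:variation}, and let $\phi>0$ be the corresponding first eigenfunction. By \eqref{eq:warp}, the metric $g'+\phi^{4/(m+1)}g_{\T^m}$ has constant scalar curvature greater than $\kappa$. Since $g'\geq\geu$, the identity map makes $\Omega\times\T^m$ with this metric an $m$-toric band over $\Omega$.
\end{proof}

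\section{Admissibility of balls and convex domains}\label{sec:examples}

We begin with products of balls, which include all boxes. Recall that $\lambda_1(B^k(r))=j_{k/2-1}^2/r^2$.

\begin{proposition}\label{prop:balls}
Let $\Omega=\prod_iB^{k_i}(r_i)$. Put $\lambda^{(i)}=\lambda_1(B^{k_i}(r_i))$ and $\mu=\min_i\lambda^{(i)}/k_i$, so that $\lambda=\sum_i\lambda^{(i)}$. Then $\Omega$ is $m$-admissible if and only if $(m+1)\mu\geq\lambda$, and in that case it is strictly $m$-admissible. For a ball or a cube the condition is $m\geq k-1$.
\end{proposition}

\begin{proof}
Consider first a single ball, and let $s=|x|$. The product formula for Bessel functions gives $u=\prod_l(1-s^2/s_l^2)$ with $r=s_1<s_2<\cdots$. Hence
\[\frac{v'(s)}s=\sum_l\frac2{s_l^2-s^2}.\]
This function has positive derivative for $s>0$, and by \eqref{eq:v} its value at $0$ is $\lambda/k$. So $v''>v'/s>\lambda/k$ for $s>0$. The Hessian of $v$ has radial eigenvalue $v''$ and tangential eigenvalues $v'/s$. It follows that $v''\geq\Delta v/k=(\lambda+v'^2)/k$, and therefore
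\begin{equation}\label{eq:ball}
\nabla^2v\geq\frac1k(\lambda I+dv\otimes dv).
\end{equation}
If $k\geq2$ and $s>0$, the inequality is strict in the radial direction.

For a product we have $v=\sum_iv_i$. Line \eqref{eq:ball} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:product}
\nabla^2v\geq\mu I+\sum_i\frac1{k_i}dv_i\otimes dv_i\geq\mu I+\frac1k\,dv\otimes dv.
\end{equation}
At the center, the smallest eigenvalue of $\mathcal L_m$ is $(m+1)\mu-\lambda$. So the condition is necessary. Conversely, assume that it holds. Then $m+1\geq k$, because $\lambda\geq k\mu$. By \eqref{eq:product},
\[\mathcal L_m\geq\Big(\frac{m+1}k-1\Big)dv\otimes dv+\big(|\nabla v|^2I-dv\otimes dv\big)\geq0.\]

For strictness, take a point whose first component is non-zero and whose other components vanish. A null vector of $\mathcal L_m$ at this point would be parallel to $\nabla v$. If $k=1$, the first term above is positive in this direction. If $k\geq2$, then either $k_1\geq2$ or $k_1<k$, so one of the inequalities in \eqref{eq:product} is strict in this direction. In each case $\mathcal L_m$ is positive definite at the chosen point.
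\end{proof}

Theorem \ref{thm:ball} follows from Theorem \ref{thm:main} and Proposition \ref{prop:balls} with $m=n-k$. For its last assertion, rescale the band given by part (III) so that $\Sc=n(n-1)$.

We turn to convex domains. The starting point is the theorem of Brascamp and Lieb \cite{BL} that $v$ is convex when $\Omega$ is convex. Strict convexity of $v$ is also well known; see \cite{CF,KL}. We need a quantitative form of it near a boundary that may not be smooth.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By Theorem \ref{thm:main}, it suffices to show that $\mathcal L_m>0$ on $\Omega$ for large $m$. Let $d=\dist(\cdot,\partial\Omega)$ and $\rho=(\lambda+|\nabla v|^2)^{-1/2}$. By convexity and \eqref{eq:v},
\[0\leq\nabla^2v\leq\rho^{-2}I,\qquad|\nabla\rho|\leq\rho|\nabla v|\leq1.\]
We claim that
\begin{equation}\label{eq:rho}
c_k\,d\leq\rho\leq d
\end{equation}
for some $c_k>0$ depending only on $k$. If $\rho(x)>d(x)$, then $|\nabla v|$ is bounded on a shortest segment from $x$ to $\partial\Omega$. This contradicts $v\to\infty$. For the lower bound, domain monotonicity gives $\lambda\leq j_{k/2-1}^2/d(x)^2$. Harnack's inequality and the interior gradient estimate for $u$ on $B(x,d(x))$ then give $|\nabla v(x)|\leq C_k/d(x)$.

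Fix a unit vector $e$, and set $z=\partial_e\partial_ev\geq0$. Differentiating \eqref{eq:v} twice gives
\begin{equation}\label{eq:z}
\Delta z-2\langle\nabla v,\nabla z\rangle=2|\nabla\partial_ev|^2,\qquad|\nabla\partial_ev|^2\leq\rho^{-2}z.
\end{equation}
So $z$ solves a linear equation $\Delta z-2\langle\nabla v,\nabla z\rangle-bz=0$ with $0\leq b\leq2\rho^{-2}$. On $B(x,\rho(x)/2)\subset\Omega$ we have $\rho\geq\rho(x)/2$. Harnack's inequality \cite[Theorem 8.20]{GT} therefore gives
\begin{equation}\label{eq:harnack}
\sup_{B(x,\rho(x)/8)}z\leq C_k\inf_{B(x,\rho(x)/8)}z.
\end{equation}
Since $v\to\infty$ at both ends of each chord of $\Omega$, the function $z$ is not identically zero. Hence $z>0$ everywhere. Thus $\nabla^2v>0$, and on any compact subset of $\Omega$ we have $\mathcal L_m>0$ for large $m$.

It remains to treat points $x$ close to $\partial\Omega$. By \eqref{eq:rho}, we may assume that $|\nabla v(x)|^2>2\lambda$. If $|\partial_ev(x)|\leq\frac12|\nabla v(x)|$, then
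\[\mathcal L_m(e,e)\geq\tfrac12|\nabla v|^2-\lambda>0\quad\text{at }x.\]
Otherwise $|\partial_ev(x)|\geq1/(4\rho(x))$.

In this second case, fix a ball $B(o,r)\subset\Omega$ and let $D$ be the diameter of $\Omega$. Let $x_s$ be the unit speed segment from $x$ to $o$. Put $s_0=\Gamma\rho(x)$, where $\Gamma=8D/(c_kr)$. For $x$ close enough to $\partial\Omega$, we have $d(x)\leq r$ and $s_0\leq|o-x|$. The function $d$ is concave, so $d(x_s)\geq\max\{d(x),sr/D\}$. By \eqref{eq:rho},
\[\rho(x_s)\geq c_k\rho(x)\quad\text{for }0\leq s\leq s_0,\qquad\rho(x_{s_0})\geq8\rho(x).\]
The second inequality gives $|\partial_ev(x_{s_0})|\leq1/(8\rho(x))$. The first shows that a bounded number of applications of \eqref{eq:harnack} yields $z(x_s)\leq Cz(x)$ for $s\leq s_0$, where $C$ depends only on $k$ and $\Gamma$. By \eqref{eq:z},
\[\frac1{8\rho(x)}\leq\int_0^{s_0}|\nabla\partial_ev|(x_s)\,ds\leq\frac\Gamma{c_k}\sqrt{Cz(x)}.\]
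So $z(x)\geq c'\rho(x)^{-2}$, with $c'>0$ independent of $x$ and $e$. Since $2(\partial_ev)^2-|\nabla v|^2+\lambda\leq\rho^{-2}$, we obtain
\[\mathcal L_m(e,e)\geq\big((m+1)c'-1\big)\rho^{-2}\quad\text{at }x.\]
This is positive for large $m$.
\end{proof}

Our results do not give the optimal constant outside the admissible range. Let $\Omega$ be a ball or a cube, and let $m<k-1$. By Theorem \ref{thm:main}(III), the optimal constant is greater than $\frac{4m}{m+1}\lambda$. Taking the product with a flat torus of dimension $k-1-m$ shows that it is at most $\frac{4(k-1)}k\lambda$.

\begin{question}
What is the supremum of $\inf\Sc$ among $m$-toric bands over the unit ball of $\R^k$ when $m<k-1$? Is it attained?
\end{question}

\section{Stabilized scalar curvature of convex domains}\label{sec:stable}

In this section we prove Theorem \ref{thm:stable}. Recall that
\[\Sc^\rtimes(N)=\inf\Big\{\int_N\big(4|\nabla\phi|^2+\Sc\,\phi^2\big):\ \phi\in C_c^\infty(N),\ \int_N\phi^2=1\Big\}.\]
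The proof of the upper bound applies to maps of any non-zero degree.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
The identity map shows that $\Sc^{\rtimes\downarrow}_{sp}(\Omega)\geq4\lambda$ for every domain.

Suppose that $\Omega$ is convex, with $0\in\Omega$. Let $N$ be a spin $k$-manifold with $\Sc^\rtimes(N)\geq\Lambda$. Let $f\colon N\to\Omega$ be smooth, proper, distance non-increasing and of non-zero degree. Fix $0<t<1$. Some component $N'$ of $f^{-1}(t\Omega)$ maps properly and with non-zero degree to $t\Omega$. It is relatively compact in $N$, so $\Sc\geq-C$ on $N'$ for some $C$. On $C_c^\infty(N')$ we therefore have
\[-\frac{4m}{m+1}\Delta+\Sc=\frac m{m+1}(-4\Delta+\Sc)+\frac{\Sc}{m+1}\geq\Lambda_m\coloneqq\frac{m\Lambda-C}{m+1}.\]
Since $N'$ is connected and noncompact, there is a smooth function $\phi>0$ on $N'$ with
\[-\frac{4m}{m+1}\Delta\phi+\Sc\,\phi=\Lambda_m\phi.\]
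This is \cite[Theorem 1]{FS}, whose proof by exhaustion does not use completeness. By \eqref{eq:warp}, warping $\T^m$ over $N'$ with the factor $\phi^{4/(m+1)}$ gives an $m$-toric band over $t\Omega$ with scalar curvature $\Lambda_m$. For large $m$, Theorem \ref{thm:convex} yields
\[\Lambda_m\leq\frac{4m}{m+1}\cdot\frac\lambda{t^2}.\]
Letting $m\to\infty$ and then $t\to1$, we obtain $\Lambda\leq4\lambda$.

Conversely, suppose that $\Sc^{\rtimes\downarrow}_{sp}(\Omega)=4\lambda$. Since $M_4=2\nabla^2v$, Lemma \ref{lemma:variation} shows that $\nabla^2v\geq0$ on $\Omega$. Consider the set of pairs $(x,y)\in\Omega\times\Omega$ such that the segment $[x,y]$ lies in $\Omega$. This set is open and non-empty. On such a segment $v\leq\max\{v(x),v(y)\}$, and $v$ is proper, so the set is also closed. Hence it is all of $\Omega\times\Omega$, and $\Omega$ is convex.

The last assertion follows from $\lambda_1(\Omega_1\times\Omega_2)=\lambda_1(\Omega_1)+\lambda_1(\Omega_2)$.
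\end{proof}

\end{document}
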